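\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{palatino}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\bddlin}{\mathcal{L}}
\newcommand{\calD}{\mathcal{D}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Exotic Calder\'on--Zygmund operators revisited]{A short route to the theory of exotic Calder\'on--Zygmund operators}
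\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20}
\keywords{singular integrals, $T1$ theorem, Muckenhoupt weights, commutators}

\begin{document}

\begin{abstract}
Hyt\"onen, Li, Martikainen and Vuorinen proved a $T1$ theorem, commutator bounds and a dichotomy for weighted estimates for a class of planar kernels with singularities in the two coordinate directions. We give short proofs of all three, based on one pointwise inequality for the kernel. The $T1$ theorem is proved directly in a single dyadic grid, without randomisation or dyadic shifts. The argument also identifies the Muckenhoupt class that survives when the full weighted theory fails.
\end{abstract}

\maketitle

\section{Introduction}

For $\theta\in(0,1]$ and a point $z=(z^1,z^2)\in\R^2$ off the coordinate axes, put
\begin{equation}\label{eq:k}
  k(z):=\frac{1}{|z^1||z^2|}\Big(\frac{|z^1|}{|z^2|}+\frac{|z^2|}{|z^1|}\Big)^{-\theta}
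  =\frac{|z^1z^2|^{\theta-1}}{|z|^{2\theta}}.
\end{equation}
An exotic Calder\'on--Zygmund kernel, or $CZX$ kernel, is a function $K(x,y)$ that is dominated by $k(x-y)$ and obeys a matching H\"older estimate in each coordinate separately; see Definition \ref{def:CZX}. Hyt\"onen, Li, Martikainen and Vuorinen \cite{HLMV} extracted this class from the theory of Zygmund dilations and proved three main results about it. We reprove them here by one-parameter arguments.

The first concerns the Muckenhoupt classes $A_p$, defined in terms of squares. It is shown in \cite{HLMV} that $A_p$ estimates hold for $\theta=1$ and can fail for $\theta<1$. They also tolerate the logarithmic loss that arises from the multipliers of \cite{FP}. We obtain the following more precise statement.

\begin{thm}\label{thm:weights}
Let $1<p<\infty$.
\begin{enumerate}
\item If $T\in\bddlin(L^2(\R^2))$ has a $CZX$ kernel and $\theta p>1$, then $T$ is bounded on $L^p(w)$ for all $w\in A_{\theta p}$. For $\theta=1$ this is the whole class $A_p$, and the conclusion persists if $k$ is multiplied by $\log(|z^1|/|z^2|+|z^2|/|z^1|)$.
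\item For each $\theta<1$ there is a $T\in\bddlin(L^2(\R^2))$ with a $CZX$ kernel, independent of $p$, with the following property. For every $r\ge1$ with $r>\theta p$, in particular for $r=p$, there is a $w\in A_r$ such that $T$ is unbounded on $L^p(w)$.
\end{enumerate}
\end{thm}

The second result, and our main concern, is the analogue of the theorem of David and Journ\'e \cite{DJ}. The terminology is recalled in Section \ref{sec:forms}.

\begin{thm}\label{thm:T1}
For a $CZX$ form $B$ with any $\theta\in(0,1]$, conditions (1) and (2) are equivalent.
\begin{enumerate}
\item $B$ is represented by an operator $T\in\bddlin(L^2(\R^2))$.
\item We have $|B(1_I,1_I)|\lesssim|I|$ for all squares $I$, and there are $b_1,b_2\in\BMO(\R^2)$ such that $B(1,g)=\int b_1g$ and $B(g,1)=\int b_2g$ for all test functions $g$ of mean zero.
\end{enumerate}
In this case $T$ also maps $L^\infty$ to $\BMO$, $L^1$ to $L^{1,\infty}$, and $L^p$ to $L^p$ for $1<p<\infty$, boundedly.
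\end{thm}

The word ``represented'' needs some care for squares that overlap in a rectangle with incommensurable sides. Remark \ref{rem:Dehn} shows that our reading of it is the strongest one for which the theorem is true. The third result is the following.

\begin{thm}\label{thm:comm}
If $T\in\bddlin(L^2(\R^2))$ has a $CZX$ kernel, $b\in\BMO(\R^2)$ and $1<p<\infty$, then $\|bTf-T(bf)\|_{L^p}\lesssim\|b\|_{\BMO}\|f\|_{L^p}$.
\end{thm}

In \cite{HLMV} the Haar coefficients of $B$ are estimated in four geometric cases. The form is then written as an average, over random grids, of shifts adapted to rectangles of every eccentricity. The shifts and their commutators are bounded with the help of rectangular maximal functions, weighted square functions and extrapolation. We replace all this by the inequality
\[
  |K(x,y)-K(x',y)|\lesssim|x-x'|^\delta\big(G(x-y)+G(x'-y)\big),
\]
where $G$ is homogeneous of degree $-2-\delta$ and integrable over the unit circle. It requires no separation of the points, and after its short proof the two coordinates play no individual role. Each dyadic scale of $B$ is then controlled by a convolution with one integrable function, and the scales are summed by the Cauchy--Schwarz inequality. The same inequality bounds the sharp maximal function of $Tf$, which gives Theorem \ref{thm:weights}(1). The class $A_{\theta p}$ is large enough for the Cauchy integral trick, which was set aside in \cite{HLMV}, and this gives Theorem \ref{thm:comm}. We do not revisit the representation formula of \cite{HLMV}, nor the supplementary quantitative and two-weight bounds obtained there by sparse domination.

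The surrounding ideas are classical. The displayed inequality has the shape of Haj\l asz's description of Sobolev functions \cite{Haj}. Our telescoping identity goes back to Figiel \cite{Fig} and to Beylkin, Coifman and Rokhlin \cite{BCR}; see also \cite{AY,GH}. It is the starting point of \cite{HLMV} as well, and Figiel's proof of the $T1$ theorem is the closest relative of ours. His estimate for translations of the Haar system, or its randomised counterpart in \cite{GH}, is replaced here by the much cruder Lemma \ref{lem:transl}. Other $T1$ theorems for kernels of low regularity are in \cite{DYY,Hof}. The recent theorem of Li \cite{Li} reaches the Dini condition, but under pointwise bounds that $CZX$ kernels need not satisfy. The weighted argument follows C\'ordoba and Fefferman \cite{CF} and, for rough kernels, Kurtz and Wheeden \cite{KW}. The Cauchy integral trick comes from \cite{CRW}; see also \cite{ABKP}.

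No $T1$ theorem and no result of \cite{HLMV} is used below. We quote only the Calder\'on--Zygmund theorem for $L^2$-bounded operators and textbook facts on maximal functions, $\BMO$ and weights.

\section{CZX kernels}\label{sec:kernels}

Squares and rectangles are half-open and parallel to the axes. A square $Q$ has side length $\ell(Q)$ and centre $c_Q$, and $\ave f_Q$ is the average of $f$ over it. We write $\pair fg=\int fg$ and $\|\cdot\|_p=\|\cdot\|_{L^p}$.

\begin{defn}\label{def:CZX}
Let $\alpha,\theta\in(0,1]$; these are $\theta_1,\theta_2$ in \cite{HLMV}. A function $K(x,y)$, defined when $x-y$ is off the axes, is a \emph{$CZX$ kernel} if $|K(x,y)|\lesssim k(x-y)$ and
\[
  |K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\lesssim\Big(\frac{|x-x'|}{|x^i-y^i|}\Big)^{\alpha}k(x-y)
\]
whenever $i\in\{1,2\}$, the points $x,x'$ differ only in the $i$th coordinate, and $|x-x'|\le|x^i-y^i|/2$.
\end{defn}

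The transposed kernel $K(y,x)$ is again a $CZX$ kernel. Let $d(z):=\min(|z^1|,|z^2|)$ be the distance from $z$ to the axes. Fix any $0<\delta<\min(\alpha,\theta)$ and set
\[
  G(z):=d(z)^{-\delta}k(z)\sim d(z)^{\theta-\delta-1}|z|^{-1-\theta}.
\]
The functions $k$ and $G$ are homogeneous of degrees $-2$ and $-2-\delta$, and both are integrable over the unit circle.

\begin{lem}\label{lem:key}
If $x-y$ and $x'-y$ are off the axes, then
\[
  |K(x,y)-K(x',y)|\lesssim|x-x'|^\delta\big(G(x-y)+G(x'-y)\big).
\]
\end{lem}

\begin{proof}
Let $h=|x-x'|$. If $d(x-y)\ge2h$, move from $x$ to $x'$ one coordinate at a time. The intermediate point $x''$ has $k(x''-y)\sim k(x-y)$, so the H\"older estimate gives the bound $(h/d(x-y))^\alpha k(x-y)\le h^\delta G(x-y)$. If $d(x-y)<2h$, then $d\le3h$, and hence $k\le(3h)^\delta G$, at both $x-y$ and $x'-y$. In this case the size estimate suffices.
\end{proof}

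Define
\[
  \Phi:=1_{\{|z|\le3\}}+G\,1_{\{|z|\ge1\}},\qquad\Phi_\ell(z):=\ell^{-2}\Phi(z/\ell).
\]
Polar coordinates show that $\int\Phi(z)(1+|z|^{\delta/2})\ud z<\infty$. For a square $Q$ of side $\ell$, the lemma and the homogeneity of $G$ give
\begin{equation}\label{eq:far}
  |K(x,y)-K(x',y)|\lesssim\Phi_\ell(x-y)+\Phi_\ell(x'-y),\qquad x,x'\in Q,\quad y\notin3Q.
\end{equation}
Near the diagonal we need only the size estimate. If a rectangle $J$ lies in a square $P$, then $|J\setminus(J+z)|\le2\ell(P)|z|$, and so
\begin{equation}\label{eq:near}
  \int_J\int_{P\setminus J}k(x-y)\ud y\ud x
  \le\int_{|z|\le2\ell(P)}k(z)\,|J\setminus(J+z)|\ud z\lesssim|P|.
\end{equation}

An operator $T\in\bddlin(L^2)$ \emph{has kernel} $K$ if $Tf(x)=\int K(x,y)f(y)\ud y$ for every compactly supported $f\in L^2$ and almost every $x$ outside its support. It is enough to know that $\pair{T1_I}{1_J}=\int_J\int_IK(x,y)\ud y\ud x$ for disjoint dyadic squares $I,J$. Indeed, $k$ is locally integrable away from the origin, so by Young's inequality $\iint K(x,y)f(y)g(x)$ is $L^2$-continuous for $f,g$ supported in two fixed disjoint compact sets. For $f\in L^\infty$ one defines $Tf$ modulo constants, as usual, by
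\begin{equation}\label{eq:Tinfty}
  Tf(x)=T(f1_{3Q})(x)+\int_{(3Q)^c}\big(K(x,y)-K(c_Q,y)\big)f(y)\ud y,\qquad x\in Q.
\end{equation}
The integral converges by \eqref{eq:far}. Let $M$ be the Hardy--Littlewood maximal operator, $M_sf:=M(|f|^s)^{1/s}$, and $M^\#F(x):=\sup_{Q\ni x}\ave{|F-\ave F_Q|}_Q$.

\begin{prop}\label{prop:map}
Let $T\in\bddlin(L^2)$ have a $CZX$ kernel. Then $T$ is of weak type $(1,1)$ and bounded on $L^p$ for $1<p<\infty$. For $s>1/\theta$ and $f\in L^\infty$ we have
\begin{equation}\label{eq:sharp}
  M^\#(Tf)\lesssim M_sf.
\end{equation}
In particular, $T$ is bounded from $L^\infty$ to $\BMO$.
\end{prop}

\begin{proof}
With $h=|x-x'|$, Lemma \ref{lem:key} gives H\"ormander's condition
\[
  \int_{|x-y|\ge2h}|K(x,y)-K(x',y)|\ud y\lesssim h^\delta\int_{|z|\ge h}G(z)\ud z\lesssim1,
\]
and the same holds for the transposed kernel. An $L^2$-bounded operator with these two properties is of weak type $(1,1)$ and bounded on every $L^p$, $1<p<\infty$ \cite[Theorem 5.10]{Duo}.

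Let $x_0\in Q$ and $\ell=\ell(Q)$. As $T$ is bounded on $L^s$, the first term of \eqref{eq:Tinfty} satisfies $\ave{|T(f1_{3Q})|}_Q\lesssim M_sf(x_0)$. By \eqref{eq:far}, the second is at most a constant times $\sup_{x\in Q}(\Phi_\ell*|f|)(x)$. Choose $\delta<\theta-1/s$. Then $(1-\theta+\delta)s'<1$, so $G^{s'}$ is integrable over the unit circle. H\"older's inequality on dyadic annuli now gives, for $x\in Q$,
\[
  (\Phi_\ell*|f|)(x)\lesssim\sum_{n\ge2}2^{-n\delta}\Big(\frac1{(2^n\ell)^2}\int_{|y-x|\le2^n\ell}|f(y)|^s\ud y\Big)^{1/s}\lesssim M_sf(x_0),
\]
since each of these discs contains $x_0$.
\end{proof}

\section{CZX forms on a single scale}\label{sec:forms}

By a \emph{test function} we mean an element of the linear span of the indicators of squares. The span of the indicators of standard dyadic squares consists of the \emph{dyadic step functions}.

\begin{defn}
A \emph{$CZX$ form} is a bilinear form $B$ on test functions such that, for some $CZX$ kernel $K$,
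\[
  fg=0\quad\Longrightarrow\quad B(f,g)=\iint K(x,y)f(y)g(x)\ud x\ud y.
\]
It is \emph{weakly bounded} if $|B(1_I,1_I)|\lesssim|I|$ for all squares $I$. It is \emph{represented} by $T\in\bddlin(L^2)$ if $B(1_I,1_J)=\pair{T1_I}{1_J}$ for all squares $I,J$ such that $1_{I\cap J}$ is a test function.
\end{defn}

The double integral converges absolutely by \eqref{eq:near}. The last condition covers disjoint and nested squares, so it gives $B(f,g)=\pair{Tf}{g}$ for the step functions of every dyadic grid. It gives this identity for all test functions if $B(1_I,1_J)$ depends continuously on $I$ and $J$, or if $B$ can be evaluated term by term on Haar expansions, as it is in \cite{HLMV}.

Let $g$ be a test function of mean zero that vanishes outside a square $Q$ of side $\ell$. Subtracting $\ave{K(\cdot,y)}_Q$ from the kernel and using \eqref{eq:far}, we find that
\begin{equation}\label{eq:tail}
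  \Big|\int K(x,y)g(x)\ud x\Big|\lesssim\|g\|_\infty\int_Q\Phi_\ell(x-y)\ud x,\qquad\text{a.e. }y\notin3Q.
\end{equation}
Hence the formula
\begin{equation}\label{eq:B1}
  B(u,g)=B(u1_{3Q},g)+\int_{(3Q)^c}u(y)\int K(x,y)g(x)\ud x\ud y
\end{equation}
makes sense for $u=1$. It defines $B(1,g)$ independently of $Q$, and $B(g,1)$ is defined symmetrically. If $Q$ is dyadic, then by linearity \eqref{eq:B1} holds whenever $u$ is a dyadic step function plus a constant.

For a weakly bounded $B$, \eqref{eq:near} shows that
\begin{equation}\label{eq:WBP}
  |B(1_I,1_J)|\lesssim|P|\quad\text{if $I,J$ are equal or disjoint squares inside a square $P$.}
\end{equation}
Let $\calD_j$ be the family of dyadic squares of side $2^j$. Put
\[
  E_jf:=\sum_{Q\in\calD_j}\ave f_Q1_Q,\qquad\Delta_j:=E_{j-1}-E_j,\qquad
  \Delta_Qf:=1_Q\Delta_jf\quad(Q\in\calD_j).
\]
By orthogonality, $\sum_j\|\Delta_jf\|_2^2=\sum_Q\|\Delta_Qf\|_2^2=\|f\|_2^2$.

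\begin{lem}\label{lem:scale}
Let $B$ be a weakly bounded $CZX$ form and $Q\in\calD_j$. Let $u$ be a dyadic step function plus a constant, with $u=E_{j-1}u$. Then
\[
  |B(u,\Delta_Qg)|\lesssim\big\|\Phi_{2^j}*|u|\big\|_{L^2(Q)}\|\Delta_Qg\|_2.
\]
\end{lem}

\begin{proof}
Write $v=\Delta_Qg$ and $\ell=2^j$, and use \eqref{eq:B1}. Expand $u1_{3Q}$ and $v$ in indicators of squares from $\calD_{j-1}$. By \eqref{eq:WBP},
\[
  |B(u1_{3Q},v)|\lesssim\|v\|_\infty\int_{3Q}|u|\le\|v\|_\infty\int_Q\Phi_\ell*|u|,
\]
because $\Phi_\ell(x-y)\ge\ell^{-2}$ for $x\in Q$ and $y\in3Q$. The other term of \eqref{eq:B1} has the same bound by \eqref{eq:tail}. To finish, use $\|v\|_\infty\le2|Q|^{-1/2}\|v\|_2$ and the Cauchy--Schwarz inequality.
\end{proof}

\section{The $T1$ theorem}

The following estimate will sum the scales. We put $\epsilon:=\delta/2<1/2$.

\begin{lem}\label{lem:transl}
For $f\in L^2$, $z\in\R^2$ and $j\in\Z$,
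\[
  \|E_jf(\cdot-2^jz)-E_jf\|_2\lesssim|z|^\epsilon\sum_{n\ge1}2^{-n\epsilon}\|\Delta_{j+n}f\|_2.
\]
\end{lem}

\begin{proof}
Suppose that $u\in L^2$ is constant on each square of $\calD_i$, and let $N$ be the set of points within distance $|h|$ of the sides of these squares. Then $u(x-h)=u(x)$ unless both $x$ and $x-h$ lie in $N$. Thus
\[
  \|u(\cdot-h)-u\|_2\le2\|u1_N\|_2\lesssim\min(1,2^{-i}|h|)^{1/2}\|u\|_2\le(2^{-i}|h|)^\epsilon\|u\|_2.
\]
Apply this to each term of $E_jf=\sum_{n\ge1}\Delta_{j+n}f$, with $h=2^jz$ and $i=j+n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T1}]
An operator that represents $B$ has the same kernel $K$, so the final assertion is contained in Proposition \ref{prop:map}.

\subsubsection*{Necessity}
Let $T\in\bddlin(L^2)$ have kernel $K$. Then $B_T(f,g):=\pair{Tf}{g}$ is a weakly bounded $CZX$ form. Comparing \eqref{eq:Tinfty} with \eqref{eq:B1}, we see that $B_T(1,g)=\int(T1)g$, and likewise $B_T(g,1)=\int(T^*1)g$. Both $T1$ and $T^*1$ are in $\BMO$ by Proposition \ref{prop:map}. If $T$ represents $B$, then the quantities in (2) are the same for $B$ and $B_T$: for large $Q$, the definition \eqref{eq:B1} evaluates the form only on nested pairs of squares.

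\subsubsection*{Sufficiency: the estimate}
Assume (2), and let $f,g$ be dyadic step functions. They are fixed by $E_j$ when $j$ is sufficiently negative. As $j\to+\infty$, the functions $E_jf$ and $E_jg$ are $O(4^{-j})$ and live on the four squares of $\calD_j$ that meet at the origin. So $B(E_jf,E_jg)=O(4^{-j})$ by \eqref{eq:WBP}, and telescoping gives
\[
  B(f,g)=\sum_{j\in\Z}\big[B(\Delta_jf,\Delta_jg)+B(E_jf,\Delta_jg)+B(\Delta_jf,E_jg)\big].
\]
For the first term, sum Lemma \ref{lem:scale} over $Q\in\calD_j$ with $u=\Delta_jf$. Since $\Phi\in L^1$, we get $|B(\Delta_jf,\Delta_jg)|\lesssim\|\Delta_jf\|_2\|\Delta_jg\|_2$, and the sum over $j$ is $O(\|f\|_2\|g\|_2)$.

For the second term, apply Lemma \ref{lem:scale} with $u=E_jf-\ave f_Q$. If $x\in Q$, then $\ave f_Q=E_jf(x)$, so
\[
  (\Phi_{2^j}*|u|)(x)=\int\Phi(z)\,|E_jf(x-2^jz)-E_jf(x)|\ud z=:F_j(x),
\]
and $F_j$ does not depend on $Q$. We sum over $Q\in\calD_j$, and then use Minkowski's inequality, Lemma \ref{lem:transl} and $\int\Phi(z)|z|^\epsilon\ud z<\infty$. This gives
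\begin{align*}
  \Big|B(E_jf,\Delta_jg)-\sum_{Q\in\calD_j}\ave f_QB(1,\Delta_Qg)\Big|
  &\lesssim\|F_j\|_2\|\Delta_jg\|_2\\
  &\lesssim\sum_{n\ge1}2^{-n\epsilon}\|\Delta_{j+n}f\|_2\|\Delta_jg\|_2.
\end{align*}
By Cauchy--Schwarz for each fixed $n$, the sum over $j$ is again $O(\|f\|_2\|g\|_2)$. What we subtracted is the usual paraproduct. Since $B(1,\Delta_Qg)=\pair{\Delta_Qb_1}{\Delta_Qg}$,
\[
  \sum_Q|\ave f_QB(1,\Delta_Qg)|\le\Big(\sum_Q|\ave f_Q|^2\|\Delta_Qb_1\|_2^2\Big)^{1/2}\|g\|_2
  \lesssim\|f\|_2\|g\|_2.
\]
The last step is Carleson's embedding. Indeed, for dyadic $P$ the John--Nirenberg inequality gives $\sum_{Q\subset P}\|\Delta_Qb_1\|_2^2=\int_P|b_1-\ave{b_1}_P|^2\lesssim|P|$. The sum of $\|\Delta_Qb_1\|_2^2$ over the squares with $|\ave f_Q|>\lambda$ is therefore $\lesssim|\{Mf>\lambda\}|$, and we integrate this against $2\lambda\ud\lambda$.

The third term is the second one for the transposed form. Thus $|B(f,g)|\lesssim\|f\|_2\|g\|_2$, and there is a $T\in\bddlin(L^2)$ with $B=B_T$ on dyadic step functions. This operator has kernel $K$.

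\subsubsection*{Sufficiency: non-dyadic squares}
The form $R:=B-B_T$ has kernel $0$ and vanishes on dyadic step functions. Let $P=[-2^m,2^m)^2$ with $m\in\Z$ arbitrary. For test functions $g$ of mean zero that vanish outside $P$,
\[
  R(1_P,g)=R(1,g)=\int(b_1-T1)g.
\]
The left side is zero for dyadic $g$, so $b_1-T1$ is constant. Hence $R(1_P,g)=0$ for all these $g$. As $R(1_P,1_P)=0$, the mean zero condition can be dropped. Now let $I,J$ be squares for which $1_{I\cap J}$ is a test function, and take $P\supset I$. Since $R$ has kernel $0$,
\[
  R(1_I,1_J)=R(1_I,1_{I\cap J})=R(1_P,1_{I\cap J})=0.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:Dehn}
Without some qualitative continuity of $B$, no further pair of squares can be included in (1). This is an instance of Dehn's obstruction to tiling rectangles by squares \cite{Dehn}. If $1_{I\cap J}$ is not a test function, then $I\cap J$ is an $s_0\times t_0$ rectangle with $s_0/t_0$ irrational. Take an additive $\varphi\colon\R\to\R$ with $\varphi(s_0)=1$ and $\varphi(t_0)=0$, and assign the number $\varphi(s)t-s\varphi(t)$ to the indicator of each $s\times t$ rectangle. This is additive under subdivision, so it extends to a linear functional $\Lambda$, which annihilates test functions. The form $B(f,g):=\Lambda(fg)$ has kernel $0$ and satisfies (2) with $b_1=b_2=0$. It vanishes on dyadic step functions, which forces $T=0$. Yet $B(1_I,1_J)=t_0\ne0$.
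\end{rem}

\section{Weighted and commutator estimates}

Recall that $w\in A_r$ means $[w]_{A_r}:=\sup_Q\ave w_Q\ave{w^{-1/(r-1)}}_Q^{r-1}<\infty$, and $w\in A_1$ means $\ave w_Q\lesssim\operatorname{ess\,inf}_Qw$. We use three facts from \cite[Chapter 7]{Duo}, valid for $w\in A_r$ with $1<r\le p<\infty$:
\begin{itemize}
\item $M$ is bounded on $L^r(w)$;
\item $\|F\|_{L^p(w)}\lesssim\|M^\#F\|_{L^p(w)}$ whenever $MF\in L^p(w)$;
\item $w\in A_q$ for some $q\in(1,r)$.
\end{itemize}
The constants in the first two depend only on $p$, $r$ and an upper bound for $[w]_{A_r}$.

\begin{prop}\label{prop:w}
Let $T\in\bddlin(L^2)$ have a $CZX$ kernel, and let $1<r<\theta p$. Then $T$ is bounded on $L^p(w)$ for $w\in A_r$, uniformly when $[w]_{A_r}$ stays bounded.
\end{prop}

\begin{proof}
Let $f$ be bounded with compact support, and put $s=p/r>1/\theta$. If $w$ is bounded, then $M(Tf)\in L^p\subset L^p(w)$, so \eqref{eq:sharp} gives
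\[
  \|Tf\|_{L^p(w)}\lesssim\|M^\#(Tf)\|_{L^p(w)}\lesssim\|M(|f|^s)\|_{L^r(w)}^{1/s}\lesssim\|f\|_{L^p(w)}.
\]
In general, apply this to $\min(w,N)$, whose $A_r$ constant is at most $2^{r-1}[w]_{A_r}$, and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}(1)]
A weight in $A_{\theta p}$ belongs to $A_r$ for some $r\in(1,\theta p)$, so the proposition applies. A kernel with $\theta=1$ and the logarithmic loss is a $CZX$ kernel for every $\theta<1$, because $t^{-1}\log t\lesssim_\theta t^{-\theta}$ for $t\ge2$. Given $w\in A_p$, choose $r\in(1,p)$ with $w\in A_r$, and then $\theta\in(r/p,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comm}]
We may take $b$ real with $\|b\|_{\BMO}\le1$. Suppose first that $b$ is bounded and $p>1/\theta$, and fix $r\in(1,\theta p)$. By the John--Nirenberg inequality there is a $\rho=\rho(p,r)>0$ such that $[e^{ptb}]_{A_r}\lesssim1$ for all $t\in[-\rho,\rho]$. Proposition \ref{prop:w} then gives $\|e^{\zeta b}T(e^{-\zeta b}f)\|_p\lesssim\|f\|_p$ for complex $\zeta$ with $|\zeta|=\rho$. The desired bound follows from
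\[
  bTf-T(bf)=\frac1{2\pi i}\oint_{|\zeta|=\rho}e^{\zeta b}T(e^{-\zeta b}f)\frac{\ud\zeta}{\zeta^2}.
\]
The same result for $T^*$ covers $p'>1/\theta$ by duality, and interpolation covers the remaining $p$. For unbounded $b$, use the truncations $b_N=\max(-N,\min(b,N))$, whose $\BMO$ norms are $\lesssim1$. If $f$ is bounded with compact support, then $b_NTf\to bTf$ almost everywhere and $T(b_Nf)\to T(bf)$ in $L^2$. Fatou's lemma along a subsequence completes the proof.
\end{proof}

\section{Counterexample to weighted estimates}

As in \cite{HLMV}, the failure is detected on thin rectangles. Here one integrable kernel serves for all exponents.

\begin{proof}[Proof of Theorem \ref{thm:weights}(2)]
Let $0\le\phi\in C_c^\infty((0,\infty)\times\R)$ equal $1$ on $[1,3]\times[-1,1]$. Put $\kappa(z):=|z^2|^{\theta-1}\phi(z)$ and $Tf:=\kappa*f$. Since $\kappa\in L^1$, the operator $T$ is bounded on $L^2$. On the support of $\phi$ we have $k(z)\sim|z^2|^{\theta-1}$, so
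\[
  |\kappa|+|z^1\partial_1\kappa|+|z^2\partial_2\kappa|\lesssim k.
\]
By the mean value theorem, $\kappa(x-y)$ is a $CZX$ kernel with $\alpha=1$.

Fix $\gamma\in(\theta p/r,1)$. Consider the segments $S_0=[0,1]\times\{0\}$ and $S_1=[2,3]\times\{0\}$, and let $u_i:=\dist(\cdot,S_i)^{-\gamma}$. These are $A_1$ weights. Indeed, if $\dist(Q,S_i)\ge\ell(Q)$, then $u_i$ is comparable to a constant on $Q$. Otherwise
\[
  \ave{u_i}_Q\le\ave{|x^2|^{-\gamma}}_Q\lesssim\ell(Q)^{-\gamma}\lesssim\inf_Qu_i.
\]
It follows from the definitions that $w:=u_1u_0^{1-r}\in A_r$.

For $0<\eta<1$, let $R_0=[0,1)\times[0,\eta)$ and $R_1=[2,3)\times[0,\eta)$. Then $T1_{R_0}\ge\eta^{\theta-1}|R_0|=\eta^\theta$ on $R_1$, while $w(R_1)\sim\eta^{1-\gamma}$ and $w(R_0)\sim\eta^{1+\gamma(r-1)}$. Consequently
\[
  \frac{\|T1_{R_0}\|_{L^p(w)}^p}{\|1_{R_0}\|_{L^p(w)}^p}\gtrsim\eta^{\theta p-\gamma r}\longrightarrow\infty
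  \qquad\text{as }\eta\to0.\qedhere
\]
\end{proof}

\end{document}
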